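\documentclass[12pt]{amsart}
\usepackage{latexsym,amssymb,amsmath}
\newtheorem{theo}{Theorem}
\newtheorem{coro}{Corollary}
\newtheorem{lemm}{Lemma}
\newtheorem*{xm}{The $X=M$ theorem}

\begin{document}

\def\ot{\otimes}
\def\cS{\mathcal{S}}
\def\cB{\mathcal{B}}
\def\fg{\mathfrak g}\def\fl{\mathfrak l}\def\fn{\mathfrak n}
\def\CC{\mathbb C}
\def\Hom{\mathrm{Hom}}\def\wt{\mathrm{wt}}

\title[Symmetric Kronecker coefficients and plethysms]
{Symmetric Kronecker coefficients and quadratic plethysms on two rows}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a positive combinatorial rule for the multiplicity of any two-row representation in the
symmetric square, and in the exterior square, of an arbitrary irreducible representation of the
symmetric group. We also give such a rule for all the coefficients of the plethysms
$S_\nu(S^2V)$ and $S_\nu(\wedge^2V)$, when $\nu$ has two rows. Both rules come from one
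observation: these multiplicities are encoded in triple products of Kirillov-Reshetikhin crystals,
for three different affine Lie algebras.
\end{abstract}

\maketitle

\section{Introduction}

Write $[\lambda]$ for the irreducible complex representation of $\cS_n$ attached to a partition
$\lambda$ of $n$. Its tensor square is the sum of two pieces,
$$S^2[\lambda]=\bigoplus_\nu k^+_{\lambda\nu}[\nu],\qquad
\wedge^2[\lambda]=\bigoplus_\nu k^-_{\lambda\nu}[\nu],$$
so that $k^+_{\lambda\nu}+k^-_{\lambda\nu}$ is the Kronecker coefficient $k_{\lambda\lambda\nu}$.
Manivel \cite{man} decomposed $[\lambda]\ot[\lambda]$ for a rectangle of height two, and asked how
the constituents are shared between the two pieces. Bessenrodt and Bowman \cite{bb} answered this
and treated other special shapes, and M\'esz\'aros and Wolosz \cite{mw} settled the case where
$\lambda$ is a hook. The symmetric coefficients are also the ones that govern the orbit of the
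determinant in geometric complexity theory \cite{blmw}.

Positive rules for Kronecker coefficients and for plethysm coefficients are the subject of
Problems 10 and 9 of Stanley \cite{st}. With two of the three partitions left arbitrary,
Kronecker coefficients have a rule when the third is a hook \cite{bl} and, since the recent work of
Lauda and Panova \cite{lp}, when it has two rows. In this note we split the latter rule between the
symmetric and exterior squares, for every $\lambda$. We then solve the parallel problem for
quadratic plethysms.

\medskip
For a partition $\kappa$, let $m_j(\kappa)$ be the number of its parts equal to $j$, let
$\ell(\kappa)$ be its length, and put $Q_j(\kappa)=\sum_t\min(j,\kappa_t)$. A {\it configuration} of
$\lambda$ is a sequence of partitions $\eta=(\eta^0,\eta^1,\ldots)$ such that
$|\eta^i|=\lambda_{i+1}+\lambda_{i+2}+\cdots$ and
$$P^i_j(\eta):=Q_j(\eta^{i-1})-2Q_j(\eta^i)+Q_j(\eta^{i+1})\ge 0\qquad (i,j\ge 1).$$
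Two configurations are {\it linked}, written $\eta\sim\zeta$, if $\eta^0=\zeta^0$ and
$$P_j(\eta,\zeta):=3j-2Q_j(\eta^0)+Q_j(\eta^1)+Q_j(\zeta^1)\ge 0\qquad (j\ge 1).$$
This relation is symmetric, but a configuration need not be linked to itself. Let $W=\CC^2$ and
$G(m,p)=S^m(S^pW)$. We define the $SL(W)$-modules
$$A_\eta=\bigotimes_{i,j\ge 1}G\big(m_j(\eta^i),P^i_j(\eta)\big),\qquad
C_{\eta\zeta}=\bigotimes_{j\ge 1}G\big(m_j(\eta^0),P_j(\eta,\zeta)\big).$$

\begin{theo}
Let $\lambda$ be any partition of $n$, and let $\nu=(\nu_1,\nu_2)$ be a partition of $n$ with at
most two parts. Then $k^+_{\lambda\nu}$ is the multiplicity of $S^{\nu_1-\nu_2}W$ in
$$\bigoplus_{\substack{\{\eta,\zeta\}\\ \eta\sim\zeta,\ \eta\ne\zeta}}
C_{\eta\zeta}\ot A_\eta\ot A_\zeta\ \oplus\ \bigoplus_{\eta\sim\eta}C_{\eta\eta}\ot S^2A_\eta ,$$
where the first sum is over unordered pairs of configurations of $\lambda$. Replacing
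$S^2A_\eta$ by $\wedge^2A_\eta$ gives $k^-_{\lambda\nu}$.
\end{theo}

For our second result, call a partition {\it even} if all its parts are even. The symbol
$\lambda'$ denotes the conjugate partition, and $V$ is a vector space of large dimension.

\begin{theo}
Let $\lambda$ be any partition of $2n$, and let $\nu=(\nu_1,\nu_2)$ be a partition of $n$ with at
most two parts. The multiplicity of $S_\lambda V$ in $S_\nu(S^2V)$, which is also that of
$S_{\lambda'}V$ in $S_\nu(\wedge^2V)$, equals the multiplicity of $S^{\nu_1-\nu_2}W$ in
$$\bigoplus_{\substack{\eta\sim\eta\\ \eta^0\ \mathrm{even}}}A_\eta\ot
\bigotimes_{j\ \mathrm{even}}G\big(m_j(\eta^0),\tfrac12P_j(\eta,\eta)\big).$$
\end{theo}

In Section 6 we decompose these modules explicitly, which turns both theorems into counts of
labelled trees.

\begin{coro}
The multiplicities in Theorems 1 and 2 have subtraction-free combinatorial rules. They are
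$\#P$ functions of $(\lambda,\nu)$, even when the parts are written in binary.
\end{coro}

For example, $\lambda=(3,2,1)$ has just two linked pairs, both of the form $\eta\sim\eta$. For
$\eta=(321,21,1)$ the module $A_\eta$ is trivial and $C_{\eta\eta}=W\ot S^2W\ot S^3W$. For
$\eta=(222,21,1)$ we have $A_\eta=W$ and $C_{\eta\eta}$ is trivial. So the two-row part of
$S^2[3,2,1]$ is $[6]+2[5,1]+3[4,2]+[3,3]$, and that of $\wedge^2[3,2,1]$ is $[3,3]$. For
$\lambda=(4,2,2)$, only $\eta=(422,22,2)$ contributes to Theorem 2, and it gives $S^2W\ot S^2W$.
Hence $S_{422}V$ occurs once in $S_\nu(S^2V)$ for each of $\nu=(4),(3,1),(2,2)$.

\medskip
The sum of the two formulas of Theorem 1 is known. It is the case of equal partitions in the
formula of Lauda and Panova \cite[Theorem 5.3]{lp}, which rests on an identity of Kirillov
\cite{ki} and on the fermionic formula of type $A$. From that work we borrow the use of three equal
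rectangles, and of Gaussian polynomials with a common center. The passage from Gaussian polynomials
to trees is due to Pak, Panova and Swanson \cite{pps}. They treat plethysms in which the
{\it constituent} $\lambda$ has two rows, whereas in Theorem 2 it is arbitrary.

What we add is that a twisted affine Lie algebra computes the trace of the exchange of the two
tensor factors, and that a symplectic one computes the plethysms. The fermionic formulas
themselves are quoted from \cite{oss}. The method stops at two rows: we obtain no rule for a
partition $\nu$ with three rows, so the general problems remain open.

\section{Schur-Weyl duality and pencils}

We first gather the multiplicities into representations of $GL(W)$. Put
\begin{gather*}
M_\lambda^+=\Hom_{\cS_n}(S^2[\lambda],W^{\ot n}),\qquad
M_\lambda^-=\Hom_{\cS_n}(\wedge^2[\lambda],W^{\ot n}),\\
N_\lambda=\Hom_{GL(V)}\big(S_\lambda V,\,S^n(S^2V\ot W)\big),
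\end{gather*}
where $|\lambda|=n$ in the first line and $|\lambda|=2n$ in the second. Thus $N_\lambda$ is a space
of covariants of pencils of quadrics. Schur-Weyl duality gives
$M_\lambda^\pm=\bigoplus_\nu k^\pm_{\lambda\nu}S_\nu W$. By the Cauchy formula, the multiplicity of
$S_\nu W$ in $N_\lambda$ is that of $S_\lambda V$ in $S_\nu(S^2V)$.

As an $SL(W)$-module, $S_\nu W$ is $S^{\nu_1-\nu_2}W$, and the difference $\nu_1-\nu_2$ determines
$\nu$ once $n$ is given. So it is enough to find the characters of these modules for $SL(W)$.
We denote by $\chi(M)$ the trace of $\mathrm{diag}(q^{-1/2},q^{1/2})$ on $M$, and by
$c^\lambda_{\alpha\beta}$ the Littlewood-Richardson coefficients.

\begin{lemm}
With sums over all pairs of partitions such that $|\alpha|+|\beta|=n$,
\begin{align}
\chi(M_\lambda^+)+\chi(M_\lambda^-)&=\sum (c^\lambda_{\alpha\beta})^2\,q^{|\beta|-n/2},
\label{eA}\\
\chi(M_\lambda^+)-\chi(M_\lambda^-)&=\sum c^\lambda_{\alpha\beta}\,q^{|\beta|-n/2},\label{eB}\\
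\chi(N_\lambda)&=\sum c^\lambda_{2\alpha,2\beta}\,q^{|\beta|-n/2}.\label{eC}
\end{align}
\end{lemm}

\proof
The subspace of weight $(n-k,k)$ in $W^{\ot n}$ is induced from the trivial representation of
$K=\cS_{n-k}\times\cS_k$. By Frobenius reciprocity, the corresponding weight space of
$M_\lambda^+$, resp. $M_\lambda^-$, is the space of $K$-invariant symmetric, resp. skew-symmetric,
bilinear forms on $[\lambda]$.

The restriction of $[\lambda]$ to $K$ contains $[\alpha]\ot[\beta]$ with multiplicity
$c=c^\lambda_{\alpha\beta}$. Each $[\alpha]\ot[\beta]$ carries a unique invariant bilinear form up
to scalar, and this form is symmetric. The pair $(\alpha,\beta)$ therefore contributes
$\binom{c+1}{2}$ symmetric forms and $\binom{c}{2}$ skew-symmetric ones. Adding and subtracting gives
(\ref{eA}) and (\ref{eB}).

The subspace of weight $(n-k,k)$ in $S^n(S^2V\ot W)$ is $S^{n-k}(S^2V)\ot S^k(S^2V)$. Since
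$S^k(S^2V)=\bigoplus_{|\beta|=k}S_{2\beta}V$ by \cite[I.5, Example 5]{mcd}, we get (\ref{eC}).
\qed

\section{Triple products of Kirillov-Reshetikhin crystals}

We evaluate the three sums of Lemma 1 by a single argument. Fix $r\ge 3$ with $r>\ell(\lambda)$, and
fix $s\ge 2n$. Let $\fg$ be an affine Lie algebra of one of the three types below, with the usual
numbering of the nodes. Let $\fg_0$ be the simple Lie algebra obtained by removing the node $0$.
The node $r$ defines a parabolic subalgebra of $\fg_0$. Let $\fl$ be its Levi factor, and let $\fn$
be the opposite nilradical, graded by the coefficient of $-\alpha_r$.
$$\begin{array}{c|c|c|c|c}
\text{case}&\fg&\fg_0&\fn&U_d\\ \hline
(A)&A_{2r-1}^{(1)}&A_{2r-1}&V\ot V'&\bigoplus_{|\alpha|=d}S_\alpha V\ot S_\alpha V'\\
(B)&D_{r+1}^{(2)}&B_r&V\oplus\wedge^2V&\bigoplus_{|\alpha|=d}S_\alpha V\\
(C)&C_r^{(1)}&C_r&S^2V&\bigoplus_{|\alpha|=d}S_{2\alpha}V
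\end{array}$$
Here $V$ and $V'$ have dimension $r$, and in case $(B)$ the summand $\wedge^2V$ has degree two. The
last column gives the part $U_d$ of degree $d$ in the enveloping algebra of $\fn$, as an
$\fl$-module. It follows from the Poincar\'e-Birkhoff-Witt theorem and the identities of Cauchy and
Littlewood \cite[I.4 and I.5, Examples 4, 5]{mcd}.

In all three cases $\alpha_0$ and $\alpha_r$ have coefficient one in the null root, and an
automorphism of the Dynkin diagram exchanges the nodes $0$ and $r$.

\smallskip
Let $B=B^{r,s}$ be the Kirillov-Reshetikhin crystal \cite{fos}. Its weights have level zero, and
its restriction to any proper subset of nodes is the crystal of a finite dimensional module.
As a $\fg_0$-crystal it is the irreducible crystal of highest weight $s\varpi_r$. Let $u$ be its
highest element. The {\it degree} $d(b)\ge 0$ of $b\in B$ is the coefficient of $\alpha_r$ in
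$s\varpi_r-\wt(b)$. The operator $e_r$ lowers the degree by one, $e_0$ raises it by one, and the
other $e_i$ preserve it. Since $\langle\alpha_a,\alpha_r^\vee\rangle\le 0$ for $a\ne r$, we have
\begin{equation}\label{bounds}
\varepsilon_r(b)\le d(b),\qquad
\varphi_r(b)\ge\langle\wt(b),\alpha_r^\vee\rangle\ge s-2d(b).
\end{equation}

Our convention is that $e_i$ acts on the left factor of $b\ot b'$ when
$\varepsilon_i(b)>\varphi_i(b')$, and on the right factor otherwise. The {\it local energy} is the
function $H$ on $B\ot B$ with the following properties. It vanishes at $u\ot u$ and is preserved by
$e_i$ for $i\ne 0$. Under $e_0$, it increases by one if $e_0$ acts on the left factor, and decreases
by one if $e_0$ acts on the right factor. For a dominant weight $\Lambda$ of $\fg_0$, put
$$X_\Lambda(q)=\sum q^{\,2H(b_2\ot b_1)+H(b_3\ot b_2)},$$
summed over the $\fg_0$-highest elements $b_3\ot b_2\ot b_1$ of weight $\Lambda$ in $B^{\ot 3}$.

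Now consider sequences of partitions $\kappa=(\kappa^a)$, indexed by the nodes of $\fg_0$, such that
$\sum_a|\kappa^a|\alpha_a=3s\varpi_r-\Lambda$. A partition whose index is not a node of $\fg_0$ is
taken to be empty. For $a\ne r$ and $j\ge 1$, put
$$p^a_j=Q_j(\kappa^{a-1})-2Q_j(\kappa^a)+Q_j(\kappa^{a+1}),$$
except that in case $(C)$ and for $a=r-1$ we replace $\kappa^r$ by $2\kappa^r$, the partition with
doubled parts. At the node $r$, put
$$p^r_j=3\min(j,s)-2Q_j(\kappa^r)+
\begin{cases}
Q_j(\kappa^{r-1})+Q_j(\kappa^{r+1})&\text{in case }(A),\\
2Q_j(\kappa^{r-1})&\text{in case }(B),\\
Q_{2j}(\kappa^{r-1})&\text{in case }(C).
\end{cases}$$
We call $\kappa$ {\it admissible} if all the $p^a_j$ are nonnegative. Let $t_a=2$ in case $(B)$ for
$a<r$, and let $t_a=1$ otherwise. Write $m^a_j=m_j(\kappa^a)$. The {\it cocharge} $c(\kappa)$ is
the quadratic form determined by
\begin{equation}\label{cocharge}
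2c(\kappa)+\sum_{a,j}t_a\,m^a_j\,p^a_j=3Q_s(\kappa^r).
\end{equation}

The following identity was conjectured in \cite{hkott}. It is proved in \cite{kss} in type $A$,
and in \cite{oss} for all tensor products of Kirillov-Reshetikhin crystals of nonexceptional type.
We state only the case of $B^{\ot 3}$.

\begin{xm}
With the notation above,
$$X_\Lambda(q)=\sum_{\kappa\ \mathrm{admissible}}q^{c(\kappa)}\prod_{a,j}
\binom{m^a_j+p^a_j}{m^a_j}_{q^{t_a}}.$$
\end{xm}

For large $s$ the left hand side is easy to compute, because of the next lemma.

\begin{lemm}
If $d(b)+d(b')\le n$, then $H(b\ot b')=d(b)$.
\end{lemm}

\proof
Suppose first that $b'=u$. For $i\ne 0,r$ we have $\varphi_i(u)=0$, since $u$ is highest of weight
$s\varpi_r$. We also have $\varphi_0(u)=0$, since no element has degree $-1$. So $u$ is a lowest
element for the nodes different from $r$. Its weight has level zero, hence takes the value $-s$ on
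$\alpha_0^\vee$. By the symmetry of the diagram, the component of $u$ for these nodes has as many
elements as the irreducible $\fg_0$-crystal of highest weight $s\varpi_r$. It is therefore all of $B$.

Thus $b$ is obtained from $u$ by operators $e_i$ with $i\ne r$, and exactly $d(b)$ of them are
equal to $e_0$. Apply the same operators to $u\ot u$. As $\varphi_i(u)=0$ for $i\ne r$, each of them
acts on the left factor. This gives $H(b\ot u)=d(b)$.

If $b'\ne u$, choose $i\ne 0$ with $e_ib'\ne 0$, and let
$t=\max(0,\varepsilon_i(b)-\varphi_i(b'))$. Then
$$e_i^{t+1}(b\ot b')=e_i^tb\ot e_ib'.$$
When $i=r$ we have $t=0$, by (\ref{bounds}) and the inequality $d(b)+2d(b')\le s$. So in every case
this step preserves $H$ and the degree of the left factor, and does not increase the degree of the
right factor. After finitely many steps the right factor is $u$, and we are in the first case.
\qed

\medskip
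Let $E_\lambda$ be the $\fl$-module $S_\lambda V\ot S_\lambda V'$ in case $(A)$, and $S_\lambda V$
in the other two cases. We take $|\lambda|=n$ in cases $(A)$ and $(B)$, and $|\lambda|=2n$ in case
$(C)$. Define $\Lambda$ as the sum of $3s\varpi_r$ and the highest weight of $E_\lambda$. Then
\begin{equation}\label{sizes}
3s\varpi_r-\Lambda=n\alpha_r+\sum_{i=1}^{r-1}(\lambda_{i+1}+\lambda_{i+2}+\cdots)\,\beta_i,
\end{equation}
where $\beta_i=\alpha_{r-i}+\alpha_{r+i}$ in case $(A)$, and $\beta_i=\alpha_{r-i}$ otherwise.
The weight $\Lambda$ is dominant, because $s\ge 2n$.

\begin{lemm}
For this weight $\Lambda$,
$$\sum_{k=0}^n\,[U_{n-k}\ot U_k:E_\lambda]\;q^{k-n/2}=
\sum_{\kappa\ \mathrm{admissible}}\ \prod_{a,j}\chi\big(G(m^a_j,p^a_j)\big)(q^{t_a}).$$
\end{lemm}

\proof
We show that both sides equal $q^{-3n/2}X_\Lambda(q)$.

A highest element $b_3\ot b_2\ot b_1$ of weight $\Lambda$ has $b_1=u$ and $d(b_2)+d(b_3)=n$.
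Conversely, suppose that $b_1=u$ and $d(b_2)+d(b_3)=n$. By (\ref{bounds}) we have
$\varepsilon_r(b_2)\le\varphi_r(u)$, and also
$$\varepsilon_r(b_3)\le n\le 2s-2d(b_2)\le\varphi_r(b_2\ot u).$$
So the element is killed by $e_r$. For the nodes of $\fl$ the element $u$ forms a trivial crystal.
Hence $b_3\ot b_2\ot u$ is $\fg_0$-highest exactly when $b_3\ot b_2$ is $\fl$-highest.

The irreducible $\fg_0$-module of highest weight $s\varpi_r$ is a quotient of the generalized Verma
module $U(\fn)\ot\CC_{s\varpi_r}$. The kernel is generated by one singular vector, of degree $s+1$.
So for $d\le s$ the elements of degree $d$ in $B$ form the $\fl$-crystal of $U_d\ot\CC_{s\varpi_r}$.
It follows that the number of highest elements of weight $\Lambda$ with $d(b_2)=k$ is
$[U_{n-k}\ot U_k:E_\lambda]$. By Lemma 2, each of them contributes $q^{2k+(n-k)}=q^{n+k}$ to
$X_\Lambda(q)$. This deals with the left hand side.

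For the right hand side, recall that
$$\binom{m+p}{m}_q=q^{mp/2}\chi\big(G(m,p)\big).$$
Since $|\kappa^r|=n\le s$, we have $Q_s(\kappa^r)=n$. By (\ref{cocharge}), the term of $\kappa$ in
the $X=M$ theorem is then $q^{3n/2}$ times its term in the statement.
\qed

\medskip
In the definition of $p^r_j$ we may now replace $\min(j,s)$ by $j$. Indeed, for $j>s$ we have
$m^r_j=0$, and both versions of $p^r_j$ are nonnegative.

\section{Proof of Theorem 1}

We apply Lemma 3 twice.

In case $(A)$, the left hand side of Lemma 3 is the sum in (\ref{eA}). Put
$\eta^i=\kappa^{r-i}$ and $\zeta^i=\kappa^{r+i}$ for $i\ge 0$. By (\ref{sizes}) these partitions
have the sizes required of configurations of $\lambda$. For $i\ge 1$ we have
$$p^{r-i}_j=P^i_j(\eta),\qquad p^{r+i}_j=P^i_j(\zeta),\qquad p^r_j=P_j(\eta,\zeta).$$
So the admissible sequences are the ordered pairs of linked configurations, and
\begin{equation}\label{sum}
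\chi(M_\lambda^+)+\chi(M_\lambda^-)=
\sum_{(\eta,\zeta),\ \eta\sim\zeta}\chi(C_{\eta\zeta})\,\chi(A_\eta)\,\chi(A_\zeta).
\end{equation}

In case $(B)$, the left hand side of Lemma 3 is the sum in (\ref{eB}). Put
$\eta^i=\kappa^{r-i}$. This time $p^{r-i}_j=P^i_j(\eta)$ and $p^r_j=P_j(\eta,\eta)$, so the
admissible sequences are the configurations linked to themselves. Since $t_a=2$ for $a<r$ and
$t_r=1$, we get
\begin{equation}\label{diff}
\chi(M_\lambda^+)-\chi(M_\lambda^-)=
\sum_{\eta\sim\eta}\chi(C_{\eta\eta})(q)\,\chi(A_\eta)(q^2).
\end{equation}

The point is that (\ref{diff}) is indexed by the diagonal terms of (\ref{sum}), with the same
factor $C_{\eta\eta}$. Take half the sum and half the difference of the two identities. An unordered
pair $\eta\ne\zeta$ occurs twice in (\ref{sum}), so it contributes
$\chi(C_{\eta\zeta}\ot A_\eta\ot A_\zeta)$ to each of $\chi(M^\pm_\lambda)$. A diagonal pair
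contributes
$$\chi(C_{\eta\eta})\cdot\tfrac12\Big(\chi(A_\eta)(q)^2\pm\chi(A_\eta)(q^2)\Big).$$
The second factor is the character of $S^2A_\eta$ for the plus sign, and of $\wedge^2A_\eta$ for the
minus sign. Since $SL(W)$-modules are determined by their characters, Theorem 1 follows. \qed

\section{Proof of Theorem 2}

We need a remark on the inequalities defining configurations. Each function $j\mapsto Q_j(\kappa)$
is concave and nondecreasing, and it is affine between consecutive parts of $\kappa$. So
$j\mapsto P^i_j(\eta)$ vanishes at $0$, is concave up to the smallest part of $\eta^i$ and between
any two consecutive parts, and is nondecreasing beyond the largest part. It is therefore nonnegative
everywhere as soon as it is nonnegative at the parts of $\eta^i$. The same holds for
$P_j(\eta,\zeta)$ and the parts of $\eta^0$.

Now apply Lemma 3 in case $(C)$. Its left hand side is the sum in (\ref{eC}), which is
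$\chi(N_\lambda)$. Put $\eta^0=2\kappa^r$, and $\eta^i=\kappa^{r-i}$ for $i\ge 1$. Then $\eta^0$ is
an arbitrary even partition of $2n$, and $p^{r-i}_j=P^i_j(\eta)$ for $i\ge 1$. Since
$Q_{2j}(\eta^0)=2Q_j(\kappa^r)$, we also have
$$p^r_j=3j-Q_{2j}(\eta^0)+Q_{2j}(\eta^1)=\tfrac12P_{2j}(\eta,\eta),\qquad
m^r_j=m_{2j}(\eta^0).$$
By the remark, the inequalities $P_{2j}(\eta,\eta)\ge 0$ imply those with odd index. So the
admissible sequences are exactly the configurations $\eta\sim\eta$ with $\eta^0$ even. All the $t_a$
are equal to one, and the right hand side of Lemma 3 is the character of the module in Theorem 2.

Finally, $S_\nu(\wedge^2V)$ is obtained from $S_\nu(S^2V)$ by conjugating all the partitions that
occur \cite[I.8, Example 1]{mcd}. \qed

\section{Proof of the Corollary}

Put $a\star b=\{|a-b|,|a-b|+2,\ldots,a+b\}$. A {\it labelling} of an $SL(W)$-module $M$ is a finite
set $\cB$ with a function $h$, such that $M\simeq\bigoplus_{x\in\cB}S^{h(x)}W$. A direct sum is
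labelled by the disjoint union of the labellings. By the Clebsch-Gordan rule, a tensor product is
labelled by the triples $(x,y,k)$ with $k\in h(x)\star h(y)$, the value of $h$ being $k$. The modules
$G(0,p)$ and $G(1,p)$ have a single label.

For $m\ge 2$ we use O'Hara's identity, in the form given by Zeilberger \cite{ze}, as is done in
\cite{pps,lp}. Its terms all have the same center, so it can be written
$$G(m,p)\simeq\bigoplus_{|\kappa|=m}\ \bigotimes_{m_j(\kappa)>0}
G\big(m_j(\kappa),(p+2)j-2Q_j(\kappa)\big),$$
where a factor with negative second argument is zero. The term $\kappa=(1^m)$ is $G(m,p-2m+2)$.
Expanding this term repeatedly, we obtain
$$G(m,p)\simeq\bigoplus_{p'}\ \bigoplus_{\substack{|\kappa|=m\\ \kappa\ne(1^m)}}\
\bigotimes_{m_j(\kappa)>0}G\big(m_j(\kappa),(p'+2)j-2Q_j(\kappa)\big),$$
where $p'$ runs over the integers $0\le p'\le p$ congruent to $p$ modulo $2m-2$.

Here $\sum_jm_j(\kappa)<m$, so this defines a labelling of $G(m,p)$ by induction on $m$. A label is
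a tree with at most $m$ leaves and of depth less than $m$. Its internal vertices carry the choices
of $p'$, of $\kappa$, and of the intermediate Clebsch-Gordan weights. Taking the factors in
lexicographic order, we get labellings of $A_\eta$, of $C_{\eta\zeta}$ and of the module of
Theorem 2. The plethysm coefficient is then the number of labels of the latter module with
$h=\nu_1-\nu_2$.

For Theorem 1, call an {\it arm} a configuration of $\lambda$ together with a label of its module
$A_\eta$. Recall that $S^2(S^hW)$, resp. $\wedge^2(S^hW)$, is the sum of the $S^kW$ with
$k\in h\star h$ and $k\equiv 2h$, resp. $k\equiv 2h+2$, modulo $4$. Hence $k^\pm_{\lambda\nu}$ counts
the following data:
\begin{enumerate}
\item an unordered pair of arms $x,y$, possibly equal, whose configurations $\eta,\zeta$ are linked;
\item a label $z$ of $C_{\eta\zeta}$;
\item an integer $k\in h(x)\star h(y)$ such that $\nu_1-\nu_2\in k\star h(z)$.
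\end{enumerate}
When $x=y$, we require moreover that $k\equiv 2h(x)$ modulo $4$ for $k^+_{\lambda\nu}$, and that
$k\equiv 2h(x)+2$ modulo $4$ for $k^-_{\lambda\nu}$.

It remains to bound the size of these objects. Let $\delta_i(\eta)=\ell(\eta^{i-1})-\ell(\eta^i)$.
The inequalities $P^i_1(\eta)\ge 0$ say that $\delta_1\ge\delta_2\ge\cdots$, and $\delta_i=0$ for
$i>\ell(\lambda)$. The inequality $P_1(\eta,\zeta)\ge 0$ says that
$\delta_1(\eta)+\delta_1(\zeta)\le 3$. So in a linked pair every partition has at most
$3\ell(\lambda)$ parts. In particular $m\le 3\ell(\lambda)$ in every factor $G(m,p)$, and $p=O(n)$
whenever $m>0$.

All the objects therefore have size polynomial in $\ell(\lambda)$ and $\log n$. They can be
checked in polynomial time, since by the remark of Section 5 the inequalities need only be tested
at the parts. Listing each unordered pair in lexicographic order gives each object a unique
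encoding. This proves the Corollary. \qed

\end{document}
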